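\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}

\newcommand{\p}{{+}}
\newcommand{\m}{{-}}
\newcommand{\oo}{{\circ}}
\newcommand{\ul}{\underline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Sweeping clans]{Sweeping Clans\\ ---Localization at Every Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

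\begin{abstract}
We give a manifestly positive formula for the localization of the equivariant class of a $(GL_p\times GL_q)$-orbit closure in $Fl_{p+q}$ at every torus fixed point. Chen, Fan, Xiong and Yao had found such a formula at the minimal fixed point. Our rule also computes the Wyser--Yong polynomials, and the Schubert expansion of the class with respect to every Borel subgroup containing the torus. We extend the localization formula and the Schubert expansions to equivariant $K$-theory, where they are free of cancellation.
\end{abstract}

\maketitle

\section{Introduction}

Let $n=p+q$. A $(p,q)$-\emph{clan} is a row of $n$ nodes, some joined in pairs by arcs and the others carrying signs, such that there are $p$ arcs and plus signs in total, and $q$ arcs and minus signs in total. We write clans as words, with equal digits at the two ends of an arc. Clans index the orbits of $K=GL_p\times GL_q$ on the flag variety $Fl_n$ \cite{MO}. The orbit closure $Y_\gamma$ has codimension $pq-\ell(\gamma)$, where
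\[
\ell(\gamma)=\sum_{\text{arcs }(i,j)}(j-i)-\#\{\text{crossings of }\gamma\}.
\]
Its class $[Y_\gamma]_T$, equivariant for the diagonal torus $T$, is represented by the polynomial $\Upsilon_\gamma(x;y)$ of Wyser and Yong \cite{WY}. Its localization $[Y_\gamma]_T|_w$ at $w\in S_n$ is obtained by setting $x_a=y_{w(a)}$.

Chen, Fan, Xiong and Yao \cite{CFXY} expressed the localization at the minimal fixed point $v_\gamma$ of $Y_\gamma$ as a positive sum over bumpless pipe dream fragments, and deduced the Schubert expansion of $[Y_\gamma]_T$. By symmetry, their formula covers the minimal and maximal fixed points and their $(S_p\times S_q)$-translates. At the other fixed points they gave a recursion, but found no positive rule. Their sequel \cite{CFXY2} treats a larger family of orbit closures, localized at the identity.

In this paper, we give a positive rule at all fixed points. It is the analogue for $Y_\gamma$ of the formula of Andersen--Jantzen--Soergel \cite{AJS} and Billey \cite{Billey} for Schubert varieties.

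We state the rule for the \emph{preclans} of \cite{CFXY2}. A preclan $\delta$ is a clan $\bar\delta$ into which some circles $\oo$ have been inserted. Put
\begin{equation}\label{eq:codim}
\codim\delta=pq-\ell(\bar\delta)+\#\{a<b:\text{node $a$ is a circle and node $b$ is not}\}.
\end{equation}
A \emph{block} is an arc, a sign or a circle. An \emph{occurrence} of a pattern is a set of blocks whose nodes, read in order, form that pattern. A node is \emph{active} if it is a $\p$, a circle or a right endpoint. A \emph{state} is a pair $(\delta,m)$ such that node $m$ of $\delta$ is active. We underline this node.

A \emph{move} goes from a state $(\delta,m)$ to a state $(\delta',m-1)$, and is of one of three kinds.
\begin{itemize}
\item \emph{Stay}: $\delta'=\delta$.
\item \emph{Swap}: nodes $m-1$ and $m$ are the last two nodes of an occurrence of one of
\[
\m\ul{\p},\qquad 11\ul{\p},\qquad 121\ul2,\qquad \oo\ul{\p},\qquad 1\oo\ul1,
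\]
and $\delta'$ is obtained by interchanging these two nodes.
\item \emph{Jump}: $\codim\delta'=\codim\delta+1$, and $\delta'$ is obtained by one of the following replacements of an occurrence, whose underlined node is node $m$:
\begin{equation}\label{eq:jumps}
\begin{gathered}
1\ul1\to\p\m,\qquad 1\m\ul1\to11\m,\qquad 1\ul{\p}1\to\p11,\\
12\ul12\to1122,\qquad 1\m\ul{\p}1\to1122,\\
\m\ul{\oo}\to\oo\m,\qquad 1\ul{\oo}1\to\oo11,\qquad \m\ul{\p}\oo\to\oo11.
\end{gathered}
\end{equation}
\end{itemize}
The five replacements without circles are reverses of moves in Wyser's description of the Bruhat order on clans \cite{Wyser16}.

Let $\gamma$ be a preclan with $N$ nodes. A $\p$-\emph{sweep} from $\gamma$ to $\gamma'$ is a sequence of moves from the state $(\gamma,N)$ to the state $(\p\gamma',1)$. There is none if the last node of $\gamma$ is inactive. A $\m$-\emph{sweep} is defined by exchanging the two signs in all of the above. For $w\in S_n$, a $w$-\emph{walk} from $\gamma$ is a sequence of sweeps
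\[
\omega:\quad\gamma=\gamma^{n}\longrightarrow\gamma^{n-1}\longrightarrow\cdots\longrightarrow\gamma^{0},
\]
where the sweep from $\gamma^b$ has sign $\p$ if $w(b)\le p$, and sign $\m$ otherwise. Let $\mathcal W(\gamma,w)$ be the set of these walks. Let $\Sw(\omega)$ be the set of pairs $(a,b)$ such that the sweep from $\gamma^b$ makes a swap at nodes $a$ and $a+1$.

Our first main result involves no circles.

\begin{Thm}\label{th:loc}
For every $(p,q)$-clan $\gamma$ and every $w\in S_n$,
\[
[Y_\gamma]_T|_w=\sum_{\omega\in\mathcal W(\gamma,w)}\ \prod_{(a,b)\in\Sw(\omega)}(y_{w(a)}-y_{w(b)}).
\]
\end{Thm}

Here $a<b$, so each term is a product of distinct tangent weights of $Fl_n$ at $w$. The formula of \cite{CFXY} at $v_\gamma$ is positive in the same sense. Its terms differ from ours in general, and ours may include roots of $K$.

For example, there are three $\p$-sweeps from $\gamma=1212$:
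\begin{align*}
&121\ul2\xrightarrow{\ \rm swap\ }12\ul21\xrightarrow{\ \rm jump\ }1\ul{\p}\m1\xrightarrow{\ \rm jump\ }\ul{\p}1\m1,\\
&121\ul2\xrightarrow{\ \rm stay\ }12\ul12\xrightarrow{\ \rm jump\ }1\ul122\xrightarrow{\ \rm jump\ }\ul{\p}\m11,\\
&121\ul2\xrightarrow{\ \rm jump\ }1\p\ul1\m\xrightarrow{\ \rm stay\ }1\ul{\p}1\m\xrightarrow{\ \rm jump\ }\ul{\p}11\m.
\end{align*}
Take $w=1342$, a singular point of $Y_\gamma$ not covered by the formula of \cite{CFXY}. The three sweeps extend to one, zero and two $w$-walks, respectively, and give
\[
[Y_{1212}]_T|_{1342}=(y_4-y_2)+(y_3-y_4)+(y_1-y_3).
\]
More sweeps are listed in Appendix \ref{app}.

If we append circles to $\gamma$, the same rule computes the whole polynomial.

\begin{Thm}\label{th:poly}
Let $\gamma$ be a $(p,q)$-clan. For any $M\ge n+pq$ and any $w\in S_n$,
\[
\Upsilon_\gamma(x;y)=\sum_{\omega\in\mathcal W(\gamma\oo^M,w)}\ \prod_{(a,b)\in\Sw(\omega)}(x_a-y_{w(b)}).
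\]
\end{Thm}

This is an analogue of the pipe dream formula for the double Schubert polynomial $\Sch_w(x;y)$. When $\gamma$ is non-crossing, $Y_\gamma$ is a Richardson variety \cite{Wyser13}, and formulas of both kinds follow by multiplying two formulas for Schubert varieties; see \cite{WY}. Theorems \ref{th:loc} and \ref{th:poly} allow arbitrary crossings.

As an application, we obtain all $n!$ Schubert expansions of $[Y_\gamma]_T$. Let $X_w=\overline{B^-wB/B}$. For $u\in S_n$, the translates $uX_w$ are the Schubert varieties of the Borel subgroup $uB^-u^{-1}$, and $[uX_w]_T=\Sch_w(x;y_{u(1)},\dots,y_{u(n)})$. We write $w*\gamma$ for the $0$-Hecke action recalled in Section \ref{sec:prelim}.

\begin{Thm}\label{th:exp}
For every $(p,q)$-clan $\gamma$ and all $u,w\in S_n$, the coefficient of $[uX_w]_T$ in $[Y_\gamma]_T$ is
\[
\sum_{\omega\in\mathcal W(w*\gamma,u)}\ \prod_{(a,b)\in\Sw(\omega)}(y_{u(a)}-y_{u(b)})
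\]
if $\ell(w*\gamma)=\ell(\gamma)+\ell(w)$, and is zero otherwise.
\end{Thm}

These coefficients are manifestly positive in the sense of Graham \cite{Graham}. The expansion found in \cite{CFXY} is the one with $u=\id$.

Our last result lifts Theorems \ref{th:loc} and \ref{th:exp} to $K_T(Fl_n)$. In Section \ref{sec:K} we define a finite set $\mathcal W^K(\gamma,w)$ of walks on \emph{decorated clans}. Each walk has a set $\Sw(\omega)$ of pairs $a<b$ and a positive integer multiplicity $\operatorname{mult}(\omega)$. The class of the $i$-th coordinate line is written $e^{-y_i}$.

\begin{Thm}\label{th:K}
Let $\gamma$ be a $(p,q)$-clan and let $u,w\in S_n$.
\begin{enumerate}
\item We have
\[
[\cO_{Y_\gamma}]|_w=\sum_{\omega\in\mathcal W^K(\gamma,w)}(-1)^{|\Sw(\omega)|-\codim\gamma}\operatorname{mult}(\omega)\prod_{(a,b)\in\Sw(\omega)}\bigl(1-e^{y_{w(b)}-y_{w(a)}}\bigr).
\]
\item Fix a reduced word $w=s_{i_1}\cdots s_{i_l}$. The coefficient of $[\cO_{uX_w}]$ in $[\cO_{Y_\gamma}]$ is
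\[
\sum(-1)^{l+\ell(\gamma)-\ell(\delta_0)}\,[\cO_{Y_{\delta_0}}]|_u,
\]
summed over all sequences of clans $\gamma=\delta_l,\dots,\delta_0$ with $s_{i_k}*\delta_k\ne\delta_k$ and $\delta_{k-1}\in\{\delta_k,\,s_{i_k}*\delta_k\}$ for $1\le k\le l$.
\end{enumerate}
\end{Thm}

When (1) is substituted into (2), every term with $d$ factors has sign $(-1)^{d+\ell(w)-\codim\gamma}$. So neither formula has cancellation, and (2) exhibits the alternation of signs of Anderson, Griffeth and Miller \cite{AGM}. Theorem \ref{th:K} is less explicit than Theorem \ref{th:loc} in one respect. The multiplicities are products of absolute values of M\"obius numbers of a finite poset. We describe this poset combinatorially, but we do not give a closed form for these numbers.

Section \ref{sec:prelim} recalls the orbits and constructs slices to them. In Section \ref{sec:loc} we compute a divisor on certain incidence varieties, which is the main step, and derive a branching rule. Section \ref{sec:proofs} proves Theorems \ref{th:loc}, \ref{th:poly} and \ref{th:exp}, and Section \ref{sec:K} proves Theorem \ref{th:K}.

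\section{Preliminaries}\label{sec:prelim}

\subsection{Orbit closures}
Let $E=\C^N$ and $G=GL(E)$, with diagonal torus $T$. Let $V,W$ be coordinate subspaces with $V+W=E$. Put $U=V\cap W$, $p=\dim V/U$ and $q=\dim W/U$, and let $S\subset G$ be the stabilizer of $(V,W)$. The setting of clans is $U=0$, $V=\langle e_1,\dots,e_p\rangle$ and $S=K$.

A flag $F\in Fl(E)$ has \emph{type} $\delta$ if $F_a=\langle f_1,\dots,f_a\rangle$ for a basis $f_1,\dots,f_N$ such that
\begin{equation}\label{eq:standard}
\begin{aligned}
V&=\langle f_a:\text{node $a$ is active}\rangle,\\
W&=\langle f_a:\text{node $a$ is $\m$ or $\oo$}\rangle+\langle f_i+f_j:(i,j)\text{ is an arc}\rangle.
\end{aligned}
\end{equation}
The sets $Y_\delta^\circ$ of flags of type $\delta$ are the $S$-orbits, and their codimensions are given by \eqref{eq:codim}; compare \cite{CFXY2}. Indeed, $S$ is an extension of $K$ by $GL(U)\ltimes\Hom(E/U,U)$. The latter group is transitive on the flags with a given image in $Fl(E/U)$ and given jumps of $\dim(U\cap F_a)$. These jumps are the circles. We write $Y_\delta$ for the closure of $Y_\delta^\circ$.

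For a block $\alpha$, let $l(\alpha)$ and $r(\alpha)$ be its first and last node, except that $l(\alpha)=0$ for a circle. Order the blocks by
\[
\alpha\preceq\beta\iff l(\alpha)\le l(\beta)\text{ and }r(\alpha)\le r(\beta).
\]
Let $\pi_a$ be the $\mathbb P^1$-bundle that forgets $F_a$. The preclan $s_a*\delta$ indexes the dense orbit in $\pi_a^{-1}\pi_a(Y_\delta^\circ)$, and $w*\delta$ is defined using a reduced word of $w$. We have $s_a*\delta\ne\delta$ exactly when nodes $a$ and $a+1$ lie in blocks $\alpha\prec\beta$, respectively, which are not two equal signs or two circles. Without circles this is the usual rule \cite[Section 2.1]{WY}. With a circle, it says that the circle is followed by a non-circle, which is clear from the preceding paragraph. In particular,
\begin{equation}\label{eq:ascent}
\text{a state $(\delta,m)$ admits a swap}\iff s_{m-1}*\delta\ne\delta.
\end{equation}

We also use the stabilizer $H\subset S$ of a coordinate line $L\subset V$ with $L\not\subset W$. For $U=0$ it has finitely many orbits on $Fl(E)$; see Lemma \ref{lem:dec}.

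\begin{Lemma}\label{lem:brion}
Let $O$ be an orbit of $S$, or an orbit of $H$ when $U=0$. A fiber of $\pi_a$ that meets $O$ meets it in one point or in a dense subset. The closure $\overline O$ is normal and Cohen--Macaulay, and has rational singularities.
\end{Lemma}

\begin{proof}
The stabilizer of any collection of subspaces is the unit group of an algebra, so it is connected. This gives the first statement. Hence each divided difference $\partial_a$ sends the class of an orbit closure to zero or to the class of an orbit closure. All Schubert coefficients of $[\overline O]\in H^*(Fl(E))$ are therefore $0$ or $1$. By a theorem of Brion \cite{Brion01,Brion03}, an irreducible subvariety of a complex flag variety with such a class has the stated properties; see also \cite[Section 3.1]{Larson}.
\end{proof}

\subsection{Polynomial representatives}
Put $x_a=-c_1^T(F_a/F_{a-1})$ and $y_i=-c_1^T(\C e_i)$. Let $\gamma$ be a clan without arcs. Let $v_\gamma\in S_n$ have the values $1,\dots,p$ in increasing order at the plus signs, and the other values in increasing order at the minus signs. Define $u_\gamma$ in the same way, with $1,\dots,q$ at the minus signs. The polynomials of \cite{WY} are determined by
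\[
\Upsilon_\gamma=\Sch_{u_\gamma}(x;y_n,\dots,y_1)\,\Sch_{v_\gamma}(x;y)
\]
for such $\gamma$, and by $\Upsilon_{s_a*\gamma}=\partial_a\Upsilon_\gamma$ for any clan with $s_a*\gamma\neq\gamma$.

\begin{Lemma}\label{lem:rep}
Let $E=\C^n\oplus U$ with $\dim U=M$, and let $V=\langle e_1,\dots,e_p\rangle\oplus U$ and $W=\langle e_{p+1},\dots,e_n\rangle\oplus U$. Then $[Y_{\gamma\oo^M}]_T=\Upsilon_\gamma(x;y)$ for every $(p,q)$-clan $\gamma$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:brion}, both sides obey the same divided difference recursion. So we may assume that $\gamma$ has no arcs. The orbit is then defined by two conditions: the rank of $F_a\to E/W$ increases exactly at the plus signs, and the rank of $F_a\to E/V$ exactly at the minus signs. These conditions define orbits of the stabilizers of $W$ and of $V$, whose closures are Schubert varieties represented by the two factors of $\Upsilon_\gamma$. Since $V+W=E$, the Lie algebras of the two stabilizers span $\mathfrak{gl}(E)$. All their orbits therefore meet transversally, and the class is the product.
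\end{proof}

\subsection{Slices}\label{sec:slices}
We may equally fix the flag $F$, with basis $f_1,\dots,f_N$ and stabilizer $B$, and let the subspaces vary. Put
\[
\cX=\{(V,W)\}=G/S,\qquad \cP=\{(V,W,L)\}=G/H.
\]
By pulling back to $G$, the $B$-stable subschemes and $B$-equivariant sheaves on $\cX$ (or $\cP$) correspond to $S$-equivariant (or $H$-equivariant) ones on $Fl(E)$. This preserves codimension, irreducibility, multiplicities and the properties in Lemma \ref{lem:brion}.

Let $o_\delta\in\cX$ be the point \eqref{eq:standard}, and let $O_\delta=Bo_\delta$. For a block $\alpha$, let $E_\alpha$ be the span of its basis vectors. The torus $T_\delta$ that acts by an independent scalar on each $E_\alpha$ fixes $o_\delta$.

\begin{Lemma}\label{lem:weights}
Every weight of $T_\delta$ on the normal space to $O_\delta$ at $o_\delta$ is the weight of $\Hom(E_\alpha,E_\beta)$ for some blocks $\alpha\prec\beta$.
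\end{Lemma}

\begin{proof}
The normal space is the direct sum of the images of the spaces $\Hom(E_\alpha,E_\beta)$, and each image depends only on the pattern formed by $\alpha\cup\beta$. If $\alpha$ and $\beta$ are equal or incomparable, this pattern is a single block, $1221$, $1{\pm}1$, ${\pm}\oo$ or $11\oo$. It has codimension zero, so the image is zero. If $\beta$ lies entirely to the left of $\alpha$, then $\Hom(E_\alpha,E_\beta)\subset\operatorname{Lie}B$, and the image is again zero.

The remaining patterns with $\beta\prec\alpha$ are $1212$ and $1\oo1$, both of codimension one. In the first, the deformation $f_3\mapsto f_3+sf_4$ moves the $V$-component of $f_1$ out of $F_3$ to first order. In the second, $f_2\mapsto f_2+sf_3$ moves $V\cap W$ out of $F_2$ to first order. In both cases the normal line thus comes from $\Hom(E_\beta,E_\alpha)$.
\end{proof}

We obtain attractive slices, as in Mars and Springer \cite{MS}. In a $T_\delta$-stable linear chart of the product of Grassmannians centered at $o_\delta$, choose a $T_\delta$-stable linear complement $\Sigma$ to the tangent space of $O_\delta$. By Lemma \ref{lem:weights}, a cocharacter of $T_\delta$ contracts $\Sigma$ to $o_\delta$. So $\Sigma$ lies in every $T_\delta$-stable open neighborhood of $o_\delta$, and the action map $B\times\Sigma\to\cX$ is smooth. Hence intersecting $B$-stable subvarieties with $\Sigma$ commutes with closure, and preserves codimension and the properties in Lemma \ref{lem:brion}. Also $\Sigma\cap O_\delta=\{o_\delta\}$, and every orbit meeting $\Sigma$ has $O_\delta$ in its closure.

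\section{Localization formulas}\label{sec:loc}

\subsection{A divisor formula}
For a preclan $\delta$, put
\[
C_{\delta,m}=\overline{\{(V,W,v):(V,W)\in O_\delta,\ v\in V\cap F_m\}}\subset\cX\times E.
\]
This variety is irreducible. Write $v=\sum v_af_a$. Let $J_m(\delta)$ be the set of preclans of codimension $\codim\delta+1$ obtained from $\delta$ by a replacement \eqref{eq:jumps} at node $m$.

\begin{Prop}\label{prop:div}
For every state $(\delta,m)$, the divisor of the function $v_m$ on $C_{\delta,m}$ is
\[
C_{\delta,m-1}+\sum_{\delta'\in J_m(\delta)}C_{\delta',m-1}.
\]
\end{Prop}

\begin{proof}
Let $\Gamma$ be a component of the divisor. It is $B$-stable, so its image in $\cX$ has a dense orbit $O_{\delta'}$. Put $c=\dim O_\delta-\dim O_{\delta'}$. Over $O_\delta$, the function $v_m$ is a nonzero linear form on each fiber. So if $c=0$, then $\Gamma=C_{\delta,m-1}$, and this component occurs with multiplicity one. Assume now that $c\ge1$.

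Let $\Sigma$ be the slice at $o_{\delta'}=(V',W')$. On $\Sigma$, the space $V$ has a unique basis
\[
f_b+\sum_{k\text{ inactive in }\delta'}\phi_{kb}f_k\qquad(b\text{ active in }\delta').
\]
Let $\Phi_a=(\phi_{kb})_{k>a,\ b\le a}$. The coordinates $v_b$ identify $V\cap F_a$ with $\ker\Phi_a$.

\smallskip
\emph{Step 1. At a point of $\Sigma\cap O_\delta$ where $\rank\Phi_a\ge c$, the matrix $\Phi_a$ has exactly $c$ nonzero entries, and they lie in distinct rows and columns.}

Each column index is the last node of a block of $\delta'$, and each row index is a later node that begins a block. So all these indices lie in distinct blocks, and $T_{\delta'}$ scales the rows and columns of $\Phi_a$ independently. Consider the bipartite graph whose edges are the nonzero entries. The dimension of the torus orbit of $\Phi_a$ is the number of edges in a spanning forest of this graph. It is at most $\dim(\Sigma\cap O_\delta)=c$. On the other hand, a nonzero minor of size $c$ gives a matching with $c$ edges. This matching is then a spanning forest, so it is the whole graph.

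\smallskip
\emph{Step 2. We have $\Gamma=C_{\delta',m-1}$ and $c=1$.}

Let $d$ be the value of $\dim(V\cap F_m)$ on $O_\delta$, and let $d'=\dim(V'\cap F_{m-1})$. Then
\begin{equation}\label{eq:dim}
\dim O_\delta+d-1=\dim\Gamma\le\dim C_{\delta',m-1}=\dim O_{\delta'}+d'.
\end{equation}
On $\Sigma\cap O_\delta$ we get $\rank\Phi_{m-1}=d'-(d-1)\ge c$. By Step 1, equality holds here and in \eqref{eq:dim}. Thus $\Gamma=C_{\delta',m-1}$, and the fiber of $C_{\delta,m}$ over $o_{\delta'}$ contains $V'\cap F_{m-1}$.

Divide $\Sigma\cap O_\delta$ into finitely many pieces according to the support of $\Phi_{m-1}$. Since $V'\cap F_{m-1}$ is irreducible, it lies in the closure of the bundle $V\cap F_m$ over one piece $\Omega$. In particular,
\begin{equation}\label{eq:nonzero}
\text{no column index $b$ of $\Phi_{m-1}$ has $v_b=0$ on this whole bundle.}
\end{equation}
Suppose that node $m$ is active in $\delta'$. Then $\Phi_m$ is $\Phi_{m-1}$ with one more column, and its rank on $\Omega$ is $d'+1-d=c$. By Step 1 the new column is zero. Any nonzero entry $\phi_{kb}$ then forces $v_b=0$ on $\ker\Phi_m$, contrary to \eqref{eq:nonzero}.

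So node $m$ is inactive in $\delta'$, and $\Phi_m$ is $\Phi_{m-1}$ without row $m$. A nonzero entry of $\Phi_m$ would again contradict \eqref{eq:nonzero}. Hence $c=1$, and the only nonzero entry of $\Phi_{m-1}$ on $\Omega$ is $\phi_{mb}$ for some $b<m$.

\smallskip
\emph{Step 3. We have $\delta'\in J_m(\delta)$.}

Let $\alpha$ and $\beta$ be the blocks of $\delta'$ containing $b$ and $m$, and take $o\in\Omega$. The stabilizer of $o$ in $T_{\delta'}$ has codimension at most one. It lies in the subtorus acting by the same scalar on $E_\alpha$ and $E_\beta$, because $\phi_{mb}(o)\ne0$. So it equals that subtorus. Thus $o$ is a direct sum of pairs of subspaces in $E_\alpha\oplus E_\beta$ and in the spaces of the other blocks. Since $o_{\delta'}\in\overline{T_{\delta'}o}$, the latter summands are those of $o_{\delta'}$. Therefore $\delta$ and $\delta'$ agree outside $\alpha\cup\beta$.

Let $\sigma$ and $\sigma'$ be the patterns of $\delta$ and $\delta'$ on these nodes. They have the same $p$ and $q$. The orbit of $\sigma'$ lies in the boundary of the orbit of $\sigma$, with no orbit in between, since $c=1$. As $\phi_{mb}(o)\ne0$, the active nodes of $\sigma$ are those of $\sigma'$ with $b$ replaced by $m$. The following table lists all patterns with these active nodes and smaller codimension than $\sigma'$.
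\[
\begin{array}{c|c|c|c|c|c|c}
\sigma'&\p\m&11\m&\oo\m&\p11&1122&\oo11\\\hline
\sigma&11&1\m1&\m\oo&1\p1&1212,\ 1\m\p1,\ 1221&1\oo1,\ \m\p\oo,\ 11\oo
\end{array}
\]
The open orbits $1221$ and $11\oo$ are excluded, because $1212$ and $1\oo1$ lie in between, by the curves in Step 4. The eight remaining cases are \eqref{eq:jumps}.

\smallskip
\emph{Step 4. Each $\delta'\in J_m(\delta)$ occurs with multiplicity one.}

Let $b$ be the node preceding $m$ in the replaced occurrence. In the spanning set \eqref{eq:standard} of $V'$, substitute $f_b+sf_m$ for $f_b$. If $\sigma$ is $1212$ or $1\oo1$, make the same substitution in $W'$; otherwise keep $W'$. This defines a curve $o(s)$ with $o(0)=o_{\delta'}$ and $\phi_{mb}(o(s))=s$. Comparing with \eqref{eq:standard} in each of the eight cases shows that $o(s)\in O_\delta$ for $s\neq0$.

So $O_{\delta'}$ has codimension one in $\overline{O_\delta}$, and the open subset $O_\delta\cup O_{\delta'}$ is smooth by normality. On it, $V\cap F_m$ is a vector bundle of rank $d$. Near $o_{\delta'}$ its fiber coordinates are the $v_a$ with $a<m$ active in $\delta'$, and $v_m=\sum_a\phi_{ma}v_a$. This function vanishes over $O_{\delta'}$. The curve shows that $\phi_{mb}$ has nonzero differential on $\overline{O_\delta}$ at $o_{\delta'}$, so the order of vanishing is one.
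\end{proof}

\subsection{A branching rule}\label{sec:branch}
We return to $Fl(E)$, with $V$, $W$ and $L$ fixed. Put $y_L=-c_1^T(L)$ and
\[
\cM_m=\{F:L\subset F_m,\ L\not\subset F_{m-1}\},\qquad \cN=\cM_m\cup\cM_{m-1}.
\]
Replacing $F_{m-1}$ by $F_{m-2}+L$ defines a $\mathbb P^1$-bundle $\pi:\cN\to\cM_{m-1}$, whose fibers are fibers of $\pi_{m-1}$. The subvariety $\cM_{m-1}$ is a section, with normal bundle $\nu=\Hom(L,F_m/F_{m-1})$. Thus each $\cM_m$ is an iterated affine bundle over $\cM_1=Fl(E/L)$. We identify its equivariant cohomology with that of $Fl(E/L)$, so that $c_1^T(\nu)=y_L-x_{m-1}$.

Let $Z\subset\cM_m$ be a closed $T$-stable subvariety. Let $\overline Z$ be its closure in $\cN$, and let $Z_\infty$ be the scheme $\overline Z\cap\cM_{m-1}$. Write $[\overline Z]_T=\pi^*\xi+\pi^*\eta\cdot[\cM_{m-1}]_T$. Restricting to $\cM_m$ gives $\xi=[Z]_T$, and pushing forward gives $\eta=\pi_*[\overline Z]_T$. Restricting to the section now gives
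\begin{equation}\label{eq:gvd}
[Z]_T=[Z_\infty]_T+(x_{m-1}-y_L)\,\pi_*[\overline Z]_T.
\end{equation}
This is a form of geometric vertex decomposition, which Knutson \cite{Knutson08} used to give a geometric proof of the formula of \cite{AJS,Billey}. We need a family of varieties that is closed under it.

For a state $(\delta,m)$, let $Z_{\delta,m}$ be the closure of $Y_\delta^\circ\cap\cM_m$ in $\cM_m$. Under Section \ref{sec:slices}, it corresponds to the projectivization of the open subset $v\notin W\cup F_{m-1}$ of $C_{\delta,m}$. It is empty if all active nodes up to $m$ are circles. Otherwise it is irreducible, and
\begin{equation}\label{eq:dimZ}
\dim Z_{\delta,m}=\dim Y_\delta+\#\{\text{active nodes}\le m\}-\dim V.
\end{equation}

\begin{Lemma}\label{lem:swap}
Let $Z=Z_{\delta,m}$ be nonempty, with $m\ge2$. If $(\delta,m)$ admits no swap, then $\overline Z$ is a union of fibers of $\pi$. If a swap gives $\delta'$, then $\pi$ maps $\overline Z$ birationally onto $Z_{\delta',m-1}$.
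\end{Lemma}

\begin{proof}
Take $F\in Y_\delta^\circ\cap\cM_m$, with a basis as in \eqref{eq:standard}. If there is no swap, then $Y_\delta^\circ$ is dense in the fiber through $F$, by \eqref{eq:ascent}. If there is a swap, then $Y_\delta^\circ$ meets this fiber only in $F$. The flag $\pi(F)$ has $(m-1)$-st space $F_{m-2}+\langle f_m+sf_{m-1}\rangle$ for some $s\in\C$. For the four swap patterns in which node $m-1$ is active, this flag has type $\delta'$ for every $s$. For the pattern $\m\p$, the condition $L\subset V$ forces $s=0$, and the type is again $\delta'$. So $\pi$ maps a dense subset of $Z$ injectively into $Z_{\delta',m-1}$. The two varieties have the same dimension by \eqref{eq:dimZ}.
\end{proof}

\begin{Prop}\label{prop:branch}
Let $\gamma$ be a preclan with $N$ nodes. On the open subset $\cM_N$,
\[
[Y_\gamma]_T|_{\cM_N}=\sum_{\p\text{-sweeps }\gamma\to\gamma'}\ \prod_{\text{swaps }(a,a+1)}(x_a-y_L)\cdot[Y_{\gamma'}]_T.
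\]
Each of these sweeps has $\codim\gamma-\codim\gamma'$ swaps.
\end{Prop}

\begin{proof}
If the last node of $\gamma$ is inactive, then $V\subset F_{N-1}$ on $Y_\gamma$, and both sides vanish. Otherwise $Y_\gamma\cap\cM_N=Z_{\gamma,N}$.

Apply \eqref{eq:gvd} to a nonempty $Z=Z_{\delta,m}$. The cycle of $Z_\infty$ corresponds to the divisor in Proposition \ref{prop:div}, restricted to $v\notin W\cup F_{m-2}$. This restriction discards every component in which node $m-1$ is inactive. So $[Z_\infty]_T$ is the sum of $[Z_{\delta',m-1}]_T$ over all stays and jumps. By Lemma \ref{lem:swap}, the other term of \eqref{eq:gvd} accounts for the swap. If $Z_{\delta,m}$ is empty, then all active nodes up to $m$ are circles, and this persists under every move. So the recursion holds for all states.

Finally, $Z_{\delta,1}=Y_{\gamma'}$ if $\delta=\p\gamma'$, and it is empty otherwise. The codimension of a nonempty $Z_{\delta,m}$ in $\cM_m$ drops by one at a swap and is unchanged by the other moves, which gives the last statement.
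\end{proof}

Exchanging $V$ and $W$ exchanges the signs of a preclan and keeps its arcs and circles. So the proposition also holds for $\m$-sweeps, with $L\subset W$ and $L\not\subset V$.

\section{Proofs of Theorems \ref{th:loc}, \ref{th:poly} and \ref{th:exp}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:loc}}
Take $U=0$ and $L=\C e_{w(n)}$. The fixed flag $w$ lies in $\cM_n$, and its image in $Fl(E/L)$ is the flag with basis $e_{w(1)},\dots,e_{w(n-1)}$. Restrict Proposition \ref{prop:branch} to this point, using $\p$-sweeps if $w(n)\le p$ and $\m$-sweeps otherwise. Each factor $x_a-y_L$ becomes $y_{w(a)}-y_{w(n)}$. The theorem follows by induction on $n$, in which we allow $p$ or $q$ to be zero.\qed

\subsection{Proof of Theorem \ref{th:poly}}
Use the setting of Lemma \ref{lem:rep}, and put $t_a=y_{n+a}$ for $1\le a\le M$. Consider the fixed flag with basis
\[
e_{n+1},\dots,e_{n+M},\ e_{w(1)},\dots,e_{w(n)}.
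\]
The localization of $[Y_{\gamma\oo^M}]_T$ there is $\Upsilon_\gamma(t;y)$. Apply Proposition \ref{prop:branch} to remove $e_{w(n)},\dots,e_{w(1)}$ in turn. We end with the preclan $\oo^M$, whose class is $1$. So $\Upsilon_\gamma(t;y)$ is a sum over $\mathcal W(\gamma\oo^M,w)$, in which a pair $(a,b)\in\Sw(\omega)$ with $a\le M$ contributes $t_a-y_{w(b)}$.

It remains to show that no pair has $a>M$. Every preclan $\gamma^b$ in a walk has codimension at most $pq$. By \eqref{eq:codim}, all its nodes after position $n+pq$ are circles. At a state $(\gamma^b,m)$ with $m\ge M+2$ there is no swap, so $Z_\infty$ is irreducible by Lemma \ref{lem:swap}. Hence the stay is the only move that can occur in a sweep. The sweep thus reaches $(\gamma^b,M+1)$ without a swap, as required. Renaming $t$ as $x$ completes the proof.\qed

\subsection{Proof of Theorem \ref{th:exp}}
We extract coefficients as in \cite{CFXY}. The localization $(\partial_w[uX_{w'}]_T)|_u$ is $1$ if $w'=w$, and $0$ otherwise. So the required coefficient is $(\partial_w[Y_\gamma]_T)|_u$. By Lemma \ref{lem:brion}, $\partial_w[Y_\gamma]_T$ equals $[Y_{w*\gamma}]_T$ if the lengths add, and is zero otherwise. Now apply Theorem \ref{th:loc}.\qed

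\section{Localization in $K$-theory}\label{sec:K}

In this section $U=0$. The components of $Z_\infty$ may intersect in varieties that are not of the form $Z_{\delta,m-1}$, so we work with all $B$-orbits on $\cP$.

\subsection{Decorated clans}
Call a block \emph{positive} if it is an arc or a $\p$. A \emph{decorated clan} $z=(\delta,A)$ is a clan with a nonempty antichain $A$ of positive blocks, called \emph{marked}. Its \emph{level} is $\max_{\alpha\in A}r(\alpha)$. Let $I(z)$ be the set of positive blocks lying weakly below a marked block. Let $o_z\in\cP$ be the point $o_\delta$ together with the line spanned by $\sum_{\alpha\in A}f_{r(\alpha)}$, and put $O_z=Bo_z$. Write $z'\le z$ if $O_{z'}\subset\overline{O_z}$.

Let $\pr_V$ be the projection to $V$ along $W$. For $0\le i,j\le n$, put
\[
V_{ij}=\pr_V(F_i)+(V\cap F_j)=\langle f_{r(\alpha)}:\alpha\text{ positive},\ l(\alpha)\le i\text{ or }r(\alpha)\le j\rangle.
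\]
Two decorated clans are \emph{$a$-adjacent} if, for all $i,j\ne a$, they have the same $\dim V_{ij}$ and agree on whether $L\subset V_{ij}$. These data can be read off from the blocks. Part (3) below computes the order $\le$ from them, by induction on dimension.

\begin{Lemma}\label{lem:dec}
\begin{enumerate}
\item The $O_z$ are the distinct $B$-orbits on $\cP$. Up to an additive constant, $\dim O_z=\ell(\delta)+|I(z)|$.
\item Two orbits lie in the same orbit of the minimal parabolic $P_a\supset B$ if and only if they are $a$-adjacent.
\item If $\delta$ has no arcs, the elements $z'\le z$ are the decorations of $\delta$ whose level is at most that of $z$. Otherwise, for some $a$, the element $z$ has the largest dimension in its $a$-adjacency class, and this class contains some $z_1\neq z$. In that case $z'\le z$ if and only if $z'$ is $a$-adjacent to some $z''\le z_1$.
\end{enumerate}
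\end{Lemma}

\begin{proof}
Let $\Lambda$ be the algebra of endomorphisms preserving $V$, $W$ and $F$. It contains the projection to each $E_\alpha$ and preserves each $V_{ij}$. For positive blocks $\alpha\preceq\beta$, it contains a map $E_\beta\to E_\alpha$ sending $f_{r(\beta)}$ to $f_{r(\alpha)}$. (If $\beta$ is an arc, send $f_{l(\beta)}$ to $f_{l(\alpha)}$ when $\alpha$ is an arc, and to $-f_{r(\alpha)}$ when $\alpha$ is a sign.) So for $v\in V$, the module $\Lambda v$ is spanned by the order ideal generated by the support of $v$. It is also the intersection of the $V_{ij}$ containing $v$. The orbit $\Lambda^\times v$ is open in $\Lambda v$, so it is determined by $\Lambda v$. This proves (1).

The same argument applies when $F_a$ is forgotten, with positions $a$ and $a+1$ identified in the definition of $\preceq$. The numbers $\dim V_{ij}$ with $i,j\ne a$ determine the multiset of pairs $(l(\alpha),r(\alpha))$ of positive blocks under this identification. An arc $(a,a+1)$ becomes isomorphic to $\p\m$, and minus signs fill the remaining places. So these numbers determine $V$, $W$ and the partial flag up to isomorphism. This proves (2).

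A clan without arcs indexes a closed orbit, which gives the first case of (3). Otherwise choose a left endpoint $i$ and a right endpoint $j>i$ with only signs between them. Take $a=j-1$ if node $i+1$ is a $\p$ outside $I(z)$, and take $a=i$ otherwise. Then $O_\delta$ is dense in $P_aO_\delta\ne O_\delta$.

Identifying $a$ with $a+1$ creates a new relation among positive blocks only in two cases. If $a=i$ and node $i+1$ is a $\p$, this sign comes to lie below the arc starting at $i$; but the sign is already in $I(z)$. If $a=j-1>i$ and node $j-1$ is a $\p$, the arc ending at $j$ comes to lie below this sign; but the sign is not in $I(z)$. So $I(z)$ remains an order ideal, and $O_z$ is dense in $P_aO_z\ne O_z$. Hence $\overline{O_z}=P_a\overline{O_{z_1}}$ for any other member $z_1$ of the class.
\end{proof}

Let $z$ have level $m\ge2$. Define integers $\mu_z(z')$, for $z'$ of level less than $m$, by M\"obius inversion:
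\begin{equation}\label{eq:mu}
\sum_{\substack{z''\ge z'\\ \operatorname{level}(z'')<m}}\mu_z(z'')=\begin{cases}1,&\text{if }z'\le z,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Let $z^\flat$ be the unique element of level $m-1$ that is $(m-1)$-adjacent to $z$. It indexes the image of the orbit under $\pi$. Put $\mu_z'(z^\flat)=1-\mu_z(z^\flat)$, and $\mu'_z(z')=-\mu_z(z')$ for $z'\neq z^\flat$.

A \emph{$K$-move} goes from $z$ to some $z'$ of level $m-1$. It is either \emph{plain}, with coefficient $\mu_z(z')\ne0$, or \emph{weighted}, with coefficient $\mu_z'(z')\ne0$. Let $\gamma$ be a clan whose last node is active. A $K$-sweep of sign $\p$ starts from $\gamma$ with all maximal positive blocks marked, and makes $K$-moves down to level $1$. The first node is then a marked $\p$, which we delete. Exchanging signs gives $K$-sweeps of sign $\m$.

Define $\mathcal W^K(\gamma,w)$ as in the introduction, using $K$-sweeps. Let $\Sw(\omega)$ be the set of pairs $(a,b)$ such that the sweep from $\gamma^b$ makes a weighted move from level $a+1$ to level $a$. Let $\operatorname{mult}(\omega)$ be the absolute value of the product of the coefficients of all moves.

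\subsection{A divisor formula in $K$-theory}
The next formula has the shape of Knutson's formula for compatibly split subvarieties \cite{Knutson09}. We prove it without a splitting, by bounding the degrees of a Laurent polynomial from both sides. Arguments of this kind are familiar from the theory of stable envelopes; see \cite{FRW}.

\begin{Prop}\label{prop:Kdiv}
Let $z$ have level $m\ge2$, and let $D\subset\overline{O_z}$ be the zero scheme of the map $L\to F_m/F_{m-1}$. In the Grothendieck group of $B$-equivariant coherent sheaves on $D$,
\[
[\cO_D]=\sum_{z'}\mu_z(z')\,[\cO_{\overline{O_{z'}}}].
\]
Moreover, $(-1)^{\dim O_z-1-\dim O_{z'}}\mu_z(z')\ge0$ for every $z'$.
\end{Prop}

\begin{proof}
Fix $z'=(\delta',A')$ with $O_{z'}\subset D$.

\smallskip
\emph{Step 1. A graded slice.} Write $E=E_1\oplus\dots\oplus E_g$ as follows. List first the $E_\alpha$ with $\alpha$ strictly below a marked block. Next comes the single summand $\bigoplus_{\alpha\in A'}E_\alpha$, and then the remaining $E_\alpha$. Within the first and last groups, follow a linear extension of $\prec$. Let $T'$ be the torus scaling these $g$ summands.

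An element of $B$ fixing $o_{z'}$ commutes with $\pr_V$, so its diagonal entries agree at the two ends of each arc. It also fixes $L$, and $A'$ is an antichain, so its diagonal entries agree on all marked blocks. Hence the stabilizer of $o_{z'}$ is the semidirect product of $T'$ and a unipotent group.

The normal space to $O_{z'}$ is an extension of the normal space to $O_{\delta'}$ by $\Hom(L,V/\Lambda L)$, with $\Lambda$ as in the proof of Lemma \ref{lem:dec}. By Lemma \ref{lem:weights}, each of its weights is that of some $\Hom(E_i,E_j)$ with $i<j$. As in Section \ref{sec:slices}, we get an attractive linear slice $\Sigma$ at $o_{z'}$. For $1\le k<g$, scaling $E_{k+1}\oplus\dots\oplus E_g$ defines a nonnegative grading $\deg_k$ on $\C[\Sigma]$. The sum $\deg=\sum_k\deg_k$ is positive on every coordinate.

For $z''\ge z'$, let $R_{z''}=\C[\Sigma\cap\overline{O_{z''}}]$. This is a graded normal domain with rational singularities. On the slice, $D$ is cut out by $f=v_m/v_{r(\alpha)}\in R_z$, where $v$ spans $L$ and $\alpha\in A'$. This is a nonzero eigenvector of $T'$ that vanishes at $o_{z'}$, and
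\begin{equation}\label{eq:root}
\deg_kf\le1\qquad\text{for all }k.
\end{equation}

\smallskip
\emph{Step 2. Degrees in the canonical module.} Let $R=R_{z''}$. We claim that if $\deg_k$ is nontrivial on $R$, then $\deg_k\ge1$ on the canonical module $\omega_R$. By rational singularities, $\omega_R$ consists of the regular top forms on an equivariant resolution of $\operatorname{Spec}R$. Every point of the resolution has a limit under the cocharacter defining $\deg_k$. So one Bia\l ynicki-Birula stratum is open. At a fixed point of this stratum, homogeneous local coordinates have nonnegative degrees, not all zero. Every nonzero homogeneous top form therefore has positive degree, as claimed.

It follows that $\omega_{R_{z''}}$ lives in positive degrees when $z''>z'$. If $\deg_k$ is trivial on $R_z$, it vanishes on both $f$ and $\omega_{R_z}$. Summing over $k$ and using \eqref{eq:root}, we see that $\omega_{R_z}$ lives in degrees at least $\deg f$.

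For a finitely generated $T'$-equivariant $\C[\Sigma]$-module $Q$ and $t\in T'$, put
\[
h_Q(t,s)=\sum_\chi\dim Q_\chi\cdot\chi(t)\,s^{\deg\chi}.
\]
This is a rational function of $s$. For Cohen--Macaulay $R$, graded duality gives
\[
h_R(t^{-1},s^{-1})=(-1)^{\dim R}\,h_{\omega_R}(t,s).
\]
Hence $h_{R_{z''}}\to0$ as $s\to\infty$, for $z''>z'$. If $\chi_f$ is the weight of $f$, then $h_{R_z/f}=(1-\chi_f(t)s^{\deg f})\,h_{R_z}$. So $h_{R_z/f}$ has a finite limit as $s\to\infty$, and
\begin{equation}\label{eq:limit}
\lim_{s\to\infty}h_{R_z/f}(1,s)=(-1)^{\dim R_z-1}\dim(\omega_{R_z})_{\deg f}.
\end{equation}

\smallskip
\emph{Step 3. Induction on orbits.} Let $\xi$ be the difference of the two sides of the formula. Suppose that $\xi$ vanishes on a $B$-stable open subset $D^0\ne D$, possibly empty. Choose $z'$ maximal among the orbits of $D\setminus D^0$. By the localization sequence, the restriction of $\xi$ to the open set $D^0\cup O_{z'}$ is pushed forward from a class on $O_{z'}$. By Step 1, such a class is a virtual representation $\eta$ of $T'$. Restriction to $\Sigma$ is exact on $B$-equivariant sheaves, since $B\times\Sigma\to\cP$ is smooth. Therefore
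\begin{equation}\label{eq:eta}
h_\eta=h_{R_z/f}-\sum_{z''\ge z'}\mu_z(z'')\,h_{R_{z''}},
\end{equation}
where $z''$ runs over orbits in $D$. The left side is a Laurent polynomial in $s$. The right side tends to $0$ as $s\to0$, by \eqref{eq:mu}, and is bounded as $s\to\infty$, by Step 2. So both sides vanish for every $t$, and $\eta=0$. By induction, $\xi=0$.

Every orbit of $D$ occurs as $z'$ in this induction. Set $t=1$ in \eqref{eq:eta} and let $s\to\infty$. Since $R_{z'}=\C$, we find that $\mu_z(z')$ equals \eqref{eq:limit}. As $\dim R_z=\dim O_z-\dim O_{z'}$, it has the stated sign.
\end{proof}

\subsection{Proof of Theorem \ref{th:K}}
We use the notation of Section \ref{sec:branch}. For $z$ of level $m$, let $Z=Z_z$ be the closure in $\cM_m$ of the corresponding $H$-orbit. By Lemma \ref{lem:brion}, the map $\pi:\overline Z\to Z_{z^\flat}$ is a $\mathbb P^1$-bundle or is birational, and both varieties have rational singularities. So $\pi_*[\cO_{\overline Z}]=[\cO_{Z_{z^\flat}}]$.

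Write $[\cO_{\overline Z}]=\pi^*\xi+\pi^*\eta\cdot[\cO_{\cM_{m-1}}]$ in $K_T(\cN)$. As in the proof of \eqref{eq:gvd},
\[
[\cO_Z]=\xi,\qquad[\cO_{Z_{z^\flat}}]=\xi+\eta,\qquad[\cO_{Z_\infty}]=\xi+(1-\nu^{-1})\eta.
\]
Hence $[\cO_Z]=[\cO_{Z_\infty}]+(1-\nu)\bigl([\cO_{Z_{z^\flat}}]-[\cO_{Z_\infty}]\bigr)$. The scheme $Z_\infty$ corresponds to the open part of $D$ of level $m-1$. So Proposition \ref{prop:Kdiv} gives
\begin{equation}\label{eq:Krec}
[\cO_{Z_z}]=\sum_{\operatorname{level}(z')=m-1}\bigl(\mu_z(z')+(1-\nu)\,\mu_z'(z')\bigr)[\cO_{Z_{z'}}].
\end{equation}
Iterate this as in the proof of Theorem \ref{th:loc}. In the sweep that removes $e_{w(b)}$, the bundle $\nu$ restricts to $e^{y_{w(b)}-y_{w(m-1)}}$. This gives (1), once we have determined the sign of the product of the coefficients along a walk.

Let $c(z)$ be the codimension of $Z_z$ in $\cM_m$. By Proposition \ref{prop:Kdiv}, a plain move has sign $(-1)^{c(z)-c(z')}$. If $\overline Z\to Z_{z^\flat}$ is a $\mathbb P^1$-bundle, then $Z_\infty=Z_{z^\flat}$ and there is no weighted move. Otherwise $c(z^\flat)=c(z)-1$ and $\mu_z(z^\flat)=0$, so every weighted move has sign $(-1)^{c(z)-c(z')-1}$. Along a walk, $c$ starts at $\codim\gamma$ and ends at $0$. The product of the signs is therefore $(-1)^{|\Sw(\omega)|-\codim\gamma}$. This proves (1).

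For (2), let $\partial_a^K=\pi_a^*\pi_{a*}$ be the Demazure operator. We use the standard identity
\[
(\partial^K_{i_1}-1)\cdots(\partial^K_{i_l}-1)=\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}\partial_v^K.
\]
The localization $(\partial^K_v[\cO_{uX_{w'}}])|_u$ is $1$ if $w'\le v$, and $0$ otherwise. By M\"obius inversion in the Bruhat order, applying the operator above and restricting to $u$ extracts the coefficient of $[\cO_{uX_w}]$. By Lemma \ref{lem:brion},
\[
(\partial_a^K-1)[\cO_{Y_\delta}]=[\cO_{Y_{s_a*\delta}}]-[\cO_{Y_\delta}],
\]
which is zero if $s_a*\delta=\delta$. Expanding the product gives the sum in (2). Each index with $\delta_{k-1}=\delta_k$ contributes a factor $-1$, and there are $l+\ell(\gamma)-\ell(\delta_0)$ such indices.\qed

\appendix
\section{Sweeps of $(2,2)$-clans}\label{app}

The table gives the right side of Proposition \ref{prop:branch} for the fifteen $(2,2)$-clans whose last node is active. We write $\theta_a=x_a-y_L$ and $[\gamma']=[Y_{\gamma'}]_T$.
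\[
\begin{array}{c|l@{\qquad}c|l}
1221&[1\m1]&\p\m11&\theta_2[\p\m\m]\\
1212&\theta_3[1\m1]+[\m11]+[11\m]&\m\p11&\theta_1[\m\p\m]\\
1\p\m1&[11\m]&11\m\p&\theta_2\theta_3[11\m]+\theta_3[\m\p\m]\\
1\m\p1&\theta_2[1\m1]+[\m11]&\m11\p&\theta_1\theta_3[\m11]+\theta_1[\m\m\p]\\
1122&\theta_2[11\m]+[\m\p\m]&\p\m\m\p&\theta_2\theta_3[\p\m\m]\\
\p1\m1&[\p\m\m]&\m\p\m\p&\theta_1\theta_3[\m\p\m]\\
\m1\p1&\theta_1[\m11]&\m\m\p\p&\theta_1\theta_2[\m\m\p]\\
1\m1\p&\theta_2\theta_3[1\m1]+\theta_3[\m11]+[\m\m\p]&&
\end{array}
\]

\end{document}
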